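\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{introdef}{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\g{\mathfrak{g}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fq{\mathfrak{q}}
\def\lsl{\mathfrak{sl}}
\def\F{\mathcal{F}}
\def\bP{\mathbf{P}}
\def\Ga{\Gamma}
\def\veps{\varepsilon}
\def\peq{\preccurlyeq}
\def\seq{\succcurlyeq}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Admissible pairs and finite $W$-algebras]
{Admissible pairs and finite $W$-algebras:\\ an elementary proof of the isomorphism theorem}
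\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e$ be a nilpotent element of a complex simple Lie algebra. Sadaka proved
that the $e$-admissible pairs of a $b$-optimal grading are equivalent to one
another and to those of a Dynkin grading, so that they all define the same finite
$W$-algebra. We give a short self-contained proof. It uses symplectic linear
algebra and one lemma on locally nilpotent derivations, and needs no geometry of
transverse slices, no cohomology and no isotypic decomposition. A second use of
the same lemma shows that the $W$-algebras of \emph{all} $e$-admissible pairs are
isomorphic, which answers Sadaka's graded form of a question of Premet.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\g$ be a finite-dimensional complex simple Lie algebra with Killing form
$\langle.\,,.\rangle$. Fix a nonzero nilpotent element $e$, with centralizer
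$\g^e$, and put
$$
\chi:=\langle e,.\rangle,\qquad \omega(x,y):=\chi([x,y]).
$$
If $\m$ is a subalgebra with $\omega(\m,\m)=0$, let $I(\m)$ be the left ideal of
$U(\g)$ generated by the $x-\chi(x)$, $x\in\m$, and let $Q(\m):=U(\g)/I(\m)$.

An $\lsl_2$-triple $(e,h,f)$ defines the \emph{Dynkin grading}
$\g=\bigoplus_i\g(i)$ by the eigenvalues of $\ad h$. For a Lagrangian subspace
$\fl$ of $(\g(-1),\omega)$, set
$$
\m_\fl:=\fl\oplus\bigoplus_{i\le-2}\g(i),\qquad H_e:=Q(\m_\fl)^{\ad\m_\fl}.
$$
This is the finite $W$-algebra of Premet \cite{Pr}, whose construction extends
those of Kostant \cite{Ko} and Lynch \cite{Ly}. Premet asked whether $\m_\fl$ may
be replaced by any $\ad$-nilpotent subalgebra of the same dimension that is
isotropic for $\omega$ and meets $\g^e$ trivially; see \cite[\S1.1]{Sa}.

\subsection{}
Gan and Ginzburg \cite{GG} showed that the choice of $\fl$ does not matter.
Brundan and Goodwin \cite{BG} deduced that any good grading may be used in place
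of the Dynkin grading. Sadaka \cite{Sa} extended both results in the following
framework.\footnote{We use the numbering of the arXiv version of \cite{Sa}.}
For a graded space $W$ we write $W_{\le k}:=\bigoplus_{j\le k}W_j$, and similarly
for the other inequalities. The symbol $\perp$ refers to the Killing form.

\begin{introdef}[\cite{Sa}]
Let $\Ga:\g=\bigoplus_j\g_j$ be a $\Q$-grading and $a>1$ an integer. A pair
$(\m,\n)$ of graded subalgebras is \emph{admissible} for $e$ and $\Ga$ if
\begin{itemize}
\item[(A1)] $e\in\g_a$;
\item[(A2)] $\g_{\le-a}\subseteq\m\subseteq\n\subseteq\g_{<0}$;
\item[(A3)] $\m^\perp\cap[\g,e]=[\n,e]$;
\item[(A4)] $\n\cap\g^e=0$;
\item[(A5)] $[\n,\m]\subseteq\m$;
\item[(A6)] $\dim\m+\dim\n=\dim\g-\dim\g^e$.
\end{itemize}
Its \emph{$W$-algebra} is $H(\m,\n):=Q(\m)^{\ad\n}$. A grading satisfying (A1) is
\emph{admissible} if it has an admissible pair. It is \emph{$b$-optimal}, where
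$0<b\le a/2$, if $\g^e\cap\g_{<-b}=0$.
\end{introdef}

For two pairs admissible for $\Ga$, write $(\m',\n')\peq_\Ga(\m,\n)$ if
$\m\subseteq\m'\subseteq\n'\subseteq\n$. \emph{Equivalence} of admissible pairs,
written $\sim$, is the equivalence relation generated by all the relations
$\peq_\Ga$.

\subsection{}
Our first aim is a simpler proof of the main theorem of \cite{Sa}.

\begin{introthm}[{\cite[Theorems 6.7 and 6.9]{Sa}}]\label{t:main}
Let $\Ga$ be a $b$-optimal grading, and let $(e,h,f)$ be an $\lsl_2$-triple with
$h\in\g_0$ and $f\in\g_{-a}$. The pairs admissible for $\Ga$ and the pairs
admissible for the Dynkin grading of $h$ all lie in one equivalence class. Their
$W$-algebras are isomorphic to $H_e$.
\end{introthm}

The proof in \cite{Sa} has two long parts. The first computes $\gr H(\m,\n)$ by
the method of \cite{GG}. It uses a product decomposition for a unipotent group
action, the vanishing of a de Rham cohomology, and a spectral sequence. The second
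constructs admissible pairs and links their gradings, by a case analysis on the
$\lsl_2$-isotypic components of $\g$.

We replace the first part by an induction that imposes invariance under one basis
vector of $\n$ at a time. At each step that vector acts as $d/ds$ on a polynomial
ring in one variable $s$ (Theorem~\ref{t:gr}). For the second part we choose a
graded complement $V$ of $\g^e$ and work with the single pair
$(V_{<-a/2},V_{\le-a/2})$. Every admissible pair is equivalent to one of this form
(Proposition~\ref{p:standard}), and such a pair is easy to follow when the grading
varies (Proposition~\ref{p:segment}).

These arguments do not use optimality, and one further step gives the following.

\begin{introthm}\label{t:all}
For every admissible pair $(\m,\n)$, the algebra $H(\m,\n)$ is isomorphic to $H_e$.
\end{introthm}

This answers the question posed in \cite[\S1.4]{Sa}; we have not found it in the
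literature. It contains the isomorphism statements obtained case by case in
\cite[\S7]{Sa}, and those of the two conjectures in \cite[\S1.4]{Sa}. We make no
claim about the accompanying statements on \emph{equivalence} of pairs for
non-optimal gradings, nor about Premet's question for ungraded subalgebras.

\subsection{}
Several ideas below are borrowed. Comparing two $W$-algebras through a common
associated graded algebra is due to Gan and Ginzburg \cite{GG}. Deforming the
grading across finitely many walls comes from \cite{BG}. It is used along the same
segment as here in \cite[\S5]{Sa}, and for Whittaker models by Gomez, Gourevitch
and Sahi \cite{GGS}, whose critical values are essentially ours.
Proposition~\ref{p:standard} performs degree by degree an exchange made in one step
in the proof of \cite[Theorem~6.7]{Sa}. Lemma~\ref{l:slice} and its use with a
relation $[x,u]=1$ are classical \cite[\S4.7]{Di}. Related techniques for
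$W$-algebras are reduction by stages \cite{GJ} and Losev's splitting of a Weyl
algebra from a completion of $U(\g)$ \cite{Lo}.

No result of these works is assumed. Besides the Poincar\'e--Birkhoff--Witt (PBW)
theorem and the representation theory of $\lsl_2$, we use two standard facts.
\begin{itemize}
\item[$\ast$] If $\g$ is graded and $e\in\g_a$, $a\ne0$, there is an
$\lsl_2$-triple $(e,h,f)$ with $h\in\g_0$ and $f\in\g_{-a}$
\cite[Proposition 32.1.7]{TY}.
\item[$\ast$] Two $\lsl_2$-triples $(e,h,f)$ and $(e,h',f')$ are conjugate under
an inner automorphism of $\g$ fixing $e$ \cite[Theorem 3.4.10]{CM}.
\end{itemize}

\section{Admissible gradings and pairs}\label{s:pairs}

\subsection{}
The notions above are unchanged when the degrees, $a$ and $b$ are rescaled by a
common positive rational factor. In particular, $\Q$-gradings and $\Z$-gradings
give the same pairs and the same equivalence relation. \emph{From now on a grading
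is a $\Q$-grading with $e\in\g_2$.} It is $b$-optimal for some $b$ exactly when
$\g^e\subseteq\g_{\ge-1}$.

A \emph{complement} will mean a graded subspace $V$ such that $\g=V\oplus\g^e$.
The radical of $\omega$ is $\g^e$, and $\omega(\g_i,\g_j)=0$ unless $i+j=-2$.
Hence $V$ is a symplectic space in which $V_j$ is dual to $V_{-2-j}$. By (A4),
every admissible pair is contained in a complement.

\begin{lemma}\label{l:orth}
Graded subspaces $\m,\n$ of a complement $V$ satisfy {\rm(A3)}, {\rm(A4)} and
{\rm(A6)} if and only if
\begin{equation}\tag{O}
\m\text{ and }\n\text{ are the orthogonals of each other in }(V,\omega).
\end{equation}
\end{lemma}

\begin{proof}
The map $v\mapsto[v,e]$ is a bijection from $V$ to $[\g,e]$, and
$\langle x,[v,e]\rangle=\omega(x,v)$. So (A3) is equivalent to (O). Condition (O)
implies (A6), and (A4) holds because $\n\subseteq V$.
\end{proof}

Condition (O) can be checked degree by degree: it says that $\n_{-2-j}$ is the
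annihilator of $\m_j$ in $V_{-2-j}$ for every $j$.

\subsection{}
The \emph{standard pair} of a complement $V$ is
$$
\bP(\Ga,V):=(V_{<-1},V_{\le-1}).
$$
It satisfies (O).

\begin{lemma}\label{l:std}
Suppose that $\g^e\subseteq\g_{>-2}$, and let $V$ be a complement. Then
$\bP(\Ga,V)$ is admissible. More generally, any graded subspaces
$\m\subseteq\n\subseteq V_{\le-1}$ satisfying {\rm(O)} form an admissible pair,
and $(\m,\n)\peq_\Ga\bP(\Ga,V)$.
\end{lemma}

\begin{proof}
Taking orthogonals gives $V_{<-1}\subseteq\m$. Therefore
$[\n,\n]\subseteq\g_{\le-2}\subseteq V_{<-1}\subseteq\m$, so $\m$ and $\n$ are
subalgebras satisfying (A2) and (A5). Now apply Lemma~\ref{l:orth}.
\end{proof}

Conversely, (A2) and (A4) force $\g^e\subseteq\g_{>-2}$. This inclusion therefore
characterizes the admissible gradings, as was first shown in \cite[\S2.4]{Sa}.

\section{Finite $W$-algebras of admissible pairs}\label{s:W}

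\subsection{}
We begin with the lemma on derivations.

\begin{lemma}\label{l:slice}
Let $D$ be a locally nilpotent derivation of a $\C$-algebra $R$, and let $s$ be a
central element with $Ds=1$. Then $D$ is surjective, and the natural map
$\ker D\to R/sR$ is an isomorphism of algebras.
\end{lemma}

\begin{proof}
If $D^{n+1}r=0$, then $D^n$ kills $r-(D^nr)s^n/n!$. By induction, every element of
$R$ is a polynomial in $s$ with coefficients in $\ker D$. The coefficients are
unique, since $D^n$ sends such a polynomial $\sum_{k\le n}r_ks^k$ to $n!\,r_n$.
Thus $R=(\ker D)[s]$ and $D=d/ds$.
\end{proof}

\subsection{}
Fix a grading $\Ga$. Call a pair $(\m,\n)$ of graded subalgebras \emph{isotropic}
if it satisfies (A2), (A5) and $\omega(\n,\m)=0$. Admissible pairs are isotropic by
Lemma~\ref{l:orth}. The extra generality is used only in Section~\ref{s:general}.

Let $(\m,\n)$ be isotropic and put $Q:=Q(\m)$. The left ideal $I(\m)$ is stable
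under $\ad\n$, so $H(\m,\n):=Q^{\ad\n}$ is defined. If the class of $u\in U(\g)$ is
invariant, then $I(\m)u\subseteq I(\m)$, because $\m\subseteq\n$. Hence the product
of $U(\g)$ makes $H(\m,\n)$ an algebra.

Give the elements of $\g_j$ the \emph{weight} $j+2$. The Kazhdan filtration
$\F_kU(\g)$ is spanned by the products of homogeneous elements of total weight at
most $k$. Its indices run through $\frac1N\Z$ for some $N$. We have
$[\F_k,\F_l]\subseteq\F_{k+l-2}$ and, by PBW, $\gr U(\g)=S(\g)$. Quotients and
subspaces carry the induced filtrations. For a graded subspace $W$ of $\g$, put
$$
S_W:=S(\g)/\bigl(w-\chi(w)\,;\ w\in W\bigr).
$$
This algebra is graded by weight, since $\chi$ vanishes outside weight $0$.

Take a homogeneous basis of $\g$ that ends with a basis of $\m$, and replace each
basis vector $x$ by $x-\chi(x)$. The ordered monomials of weight at most $k$ form a
basis of $\F_kU(\g)$, and the ordered monomials having a factor from $\m$ form a
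basis of $I(\m)$. Hence
$$
\gr Q=S_\m,
$$
and $\gr H(\m,\n)$ is a subalgebra of $S_\m$. As $\g_{\le-2}\subseteq\m$, the
algebra $S_\m$ is generated in positive weights. So $\F_0Q=\C$ and $\F_kQ=0$ for
$k<0$. We may therefore argue by induction on the filtration degree. In
particular, a filtered complex of such spaces is exact if its associated graded
complex is exact.

For $z\in\n_j$, the operator $\ad z$ maps $\F_kQ$ to $\F_{k+j}Q$. It induces on
$S_\m$ the derivation $p\mapsto z\cdot p$ that extends the adjoint action on $\g$.
This derivation has weight $j<0$, so it is locally nilpotent. The constant term of
an element of $S_\m$ is its value at $\chi$. If $W\supseteq\m$ is graded with
$\omega(z,W)=0$, and if $p\in S_\m$ and $x\in\g$ have the same image in $S_W$, then
\begin{equation}\label{e:const}
(z\cdot p)(\chi)=\omega(z,x).
\end{equation}
This follows from the Leibniz rule, since both $w-\chi(w)$ and $[z,w]$ vanish at
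$\chi$ for $w\in W$.

\subsection{}
We can now compute the associated graded algebra.

\begin{theorem}\label{t:gr}
Let $(\m,\n)$ be an isotropic pair, and let $W\supseteq\m$ be a graded subspace
such that $\omega$ induces a perfect pairing between $\n$ and $W/\m$. Then the
composite $\gr H(\m,\n)\hookrightarrow S_\m\to S_W$ is an isomorphism of graded
algebras.
\end{theorem}

\begin{proof}
Let $y_1,\dots,y_r$ be a homogeneous basis of $\n$, listed by nondecreasing degree.
As $\n\subseteq\g_{<0}$, the span of $y_1,\dots,y_i$ is an ideal of $\n$ for each
$i$. Choose homogeneous $x_1,\dots,x_r\in W$ with $\omega(y_i,x_k)=\delta_{ik}$.
The weight of $x_i$ is $-\deg y_i>0$. Writing $B:=S_\m$, we thus have
$S_W=B/(x_1,\dots,x_r)$.

Let $Q^{(i)}$ and $B^{(i)}$ be the joint kernels of $y_1,\dots,y_i$ in $Q$ and $B$.
We prove by induction on $i$ that
\begin{itemize}
\item[(a)] $B^{(i)}\to B/(x_1,\dots,x_i)$ is an isomorphism of graded algebras;
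\item[(b)] $\gr Q^{(i)}=B^{(i)}$.
\end{itemize}
Both are clear for $i=0$, and for $i=r$ they give the theorem. Assume them for
$i-1$. The action $D$ of $y_i$ preserves $Q^{(i-1)}$ and $B^{(i-1)}$.

By (a) for $i-1$, there is $s\in B^{(i-1)}$, of the same weight as $x_i$, which is
congruent to $x_i$ modulo $(x_1,\dots,x_{i-1})$. Then $Ds$ has weight $0$, so it is
a constant, and \eqref{e:const} gives $Ds=1$. By Lemma~\ref{l:slice}, $D$ is
surjective on $B^{(i-1)}$ and
$$
B^{(i)}\xrightarrow{\ \sim\ }B^{(i-1)}/sB^{(i-1)}\xrightarrow{\ \sim\ }B/(x_1,\dots,x_i).
$$
This is (a).

In (b), the inclusion $\gr Q^{(i)}\subseteq B^{(i)}$ is clear. Let $p\in B^{(i)}$
be nonzero of weight $k$. By (b) for $i-1$, it is the symbol of some
$q\in Q^{(i-1)}$. Since $Dp=0$, the element $Dq\in Q^{(i-1)}$ has filtration degree
less than $k+\deg y_i$. If $Dq\ne0$, then by surjectivity its symbol is $Dp'$ for a
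homogeneous $p'\in B^{(i-1)}$ of weight less than $k$. Subtract from $q$ an element
of $Q^{(i-1)}$ with symbol $p'$. This keeps the symbol of $q$ and lowers the
filtration degree of $Dq$. After finitely many such steps $Dq=0$, which proves (b).
\end{proof}

For an admissible pair, Lemma~\ref{l:orth} allows us to take for $W$ any complement
$V\supseteq\n$. Then $S_V$ is the algebra of functions on the slice $e+V^\perp$, as
in \cite[Theorem 4.1]{GG} and \cite[\S3.3]{Sa}.

\section{Equivalence and the isomorphism problem}\label{s:equiv}

We show that equivalence preserves the $W$-algebra, and that every equivalence
class contains a standard pair.

\begin{proposition}\label{p:iso}
Equivalent admissible pairs have isomorphic $W$-algebras.
\end{proposition}

\begin{proof}
It suffices to treat $(\m',\n')\peq_\Ga(\m,\n)$. The projection $Q(\m)\to Q(\m')$
restricts to a morphism of filtered algebras $\varphi:H(\m,\n)\to H(\m',\n')$.
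Choose a complement $V\supseteq\n\supseteq\n'$. Theorem~\ref{t:gr} identifies both
associated graded algebras with $S_V$, and $\gr\varphi$ with the identity. So
$\varphi$ is bijective.
\end{proof}

\begin{proposition}\label{p:standard}
If $(\m,\n)$ is admissible for $\Ga$ and $V$ is a complement containing $\n$, then
$(\m,\n)\sim\bP(\Ga,V)$.
\end{proposition}

\begin{proof}
We use induction on the number of degrees greater than $-1$ that occur in $\n$. If
there are none, Lemma~\ref{l:std} applies. Otherwise let $j$ be the largest, and
put $j':=-2-j<-1$. We claim that
$$
(\m,\n)\ \peq_\Ga\ (\m_{<j},\,\n+V_{j'})\ \seq_\Ga\ (\m_{<j}+V_{j'},\,\n_{<j}+V_{j'}).
$$
The inclusions are clear, so we only have to see that the two new pairs are
admissible. The first step replaces the mutual annihilators $(\m_j,\n_{j'})$ by
$(0,V_{j'})$. The second does the same to $(\n_j,\m_{j'})$. Both therefore preserve
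(O). Next, $\n+V_{j'}\subseteq\g_{\le j}$ and
$[V_{j'},\g_{\le j}]\subseteq\g_{\le-2}\subseteq\m_{<j}$. Since $2j<j$, we obtain
$$
[\n+V_{j'},\m+V_{j'}]\subseteq\m_{<j},\qquad
[\n+V_{j'},\n+V_{j'}]\subseteq\n_{<j}.
$$
So both pairs consist of subalgebras satisfying (A2) and (A5), which proves the
claim. The induction hypothesis applies to the last pair.
\end{proof}

\section{Connectedness of admissible gradings}\label{s:conn}

Let $\Ga$ be an admissible grading. Choose an $\lsl_2$-triple $(e,h,f)$ with
$h\in\g_0$ and $f\in\g_{-2}$, and let $\Ga^0$ be its Dynkin grading. Then $\g$ is
bigraded by the spaces $\g(i)\cap\g_j$. By $\lsl_2$-theory,
$\g=[f,\g]\oplus\g^e$ and $\g^e\subseteq\bigoplus_{i\ge0}\g(i)$. Both $[f,\g]$ and
$\g^e$ are bigraded.

\begin{proposition}\label{p:segment}
For $V=[f,\g]$ we have $\bP(\Ga,V)\sim\bP(\Ga^0,V)$.
\end{proposition}

\begin{proof}
For rational $\veps\in[0,1]$, let $\Ga^\veps$ be the grading in which
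$\g(i)\cap\g_j$ has degree
$$
d_{ij}(\veps):=(1-\veps)i+\veps j.
$$
Thus $\Ga^1=\Ga$, and $V$ is a complement for every $\Ga^\veps$. The bidegrees
occurring in $\g^e$ have $i\ge0$ and $j>-2$, hence $d_{ij}(\veps)>-2$. So
Lemma~\ref{l:std} applies to every $\Ga^\veps$.

Only finitely many bidegrees occur in $\g$. Choose rationals
$0=\veps_0<\dots<\veps_t=1$ such that each of the affine functions $d_{ij}+1$ has
constant sign, possibly zero, on each interval $(\veps_k,\veps_{k+1})$. On such an
interval the pair $(\m,\n):=\bP(\Ga^\veps,V)$ does not depend on $\veps$. It is
bigraded and satisfies (O). By continuity, the degrees occurring in $\n$ are still
at most $-1$ at both endpoints. Lemma~\ref{l:std} gives
$$
\bP(\Ga^{\veps_k},V)\ \seq_{\Ga^{\veps_k}}\ (\m,\n)\ \peq_{\Ga^{\veps_{k+1}}}\ \bP(\Ga^{\veps_{k+1}},V),
$$
and the proposition follows.
\end{proof}

Consecutive gradings $\Ga^{\veps_k}$ share an admissible pair. So the proof also
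shows that $\Ga$ is connected to $\Ga^0$ in the sense of \cite[\S5]{Sa}.

The pair $\bP(\Ga^0,V)$ is $(\bigoplus_{i\le-2}\g(i),\bigoplus_{i<0}\g(i))$. By
Lemma~\ref{l:std}, $(\m_\fl,\m_\fl)\peq_{\Ga^0}\bP(\Ga^0,V)$ for every Lagrangian
$\fl\subseteq\g(-1)$. Proposition~\ref{p:iso} and the conjugacy of
$\lsl_2$-triples now show that $H_e$ is independent of all choices up to
isomorphism. With Proposition~\ref{p:segment} we get
\begin{equation}\label{e:He}
H\bigl(\bP(\Ga,[f,\g])\bigr)\simeq H_e.
\end{equation}

\section{The isomorphism problem for optimal gradings}\label{s:opt}

It remains to compare the standard pairs of two complements for one admissible
grading $\Ga$.

\begin{lemma}\label{l:middle}
If $V,V'$ are complements with $V_{<-1}=V'_{<-1}$, then
$\bP(\Ga,V)\sim\bP(\Ga,V')$.
\end{lemma}

\begin{proof}
Write the symplectic space $V_{-1}$ as a sum $\fl_1\oplus\fl_2$ of Lagrangian
subspaces. Let $\fl_2'$ be the Lagrangian subspace of $V'_{-1}$ congruent to
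$\fl_2$ modulo $\g^e$. Replacing $V_{-1}$ by $\fl_1\oplus\fl'_2$ in $V$ gives a
third complement $V''$. Put $\m:=V_{<-1}\oplus\fl_1$ and
$\m':=V_{<-1}\oplus\fl'_2$. By Lemma~\ref{l:std},
\[
\bP(\Ga,V)\seq_\Ga(\m,\m)\peq_\Ga\bP(\Ga,V'')\seq_\Ga(\m',\m')\peq_\Ga\bP(\Ga,V').
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
As $\g^e\subseteq\g_{\ge-1}$, every complement $V$ has $V_{<-1}=\g_{<-1}$. By
Proposition~\ref{p:standard} and Lemma~\ref{l:middle}, the pairs admissible for
$\Ga$ are all equivalent. The same applies to $\Ga^0$, which is $1$-optimal.
Proposition~\ref{p:segment} shows that the two classes coincide. The last assertion
follows from Proposition~\ref{p:iso} and \eqref{e:He}.
\end{proof}

\begin{remark}
The triple in Theorem~\ref{t:main} is adapted to $\Ga$, as it is in the proof in
\cite{Sa}. For other triples one must also allow conjugation by the centralizer of
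$e$. Indeed, in $\lsl_2$ the admissible pairs are the pairs $(\C f,\C f)$ for the
various triples $(e,h,f)$, and no two distinct ones are equivalent.
\end{remark}

\section{The general case}\label{s:general}

Let $\Ga$ be any admissible grading. Two complements may now differ in degrees
between $-2$ and $-1$, and we compare their $W$-algebras directly.

\begin{proposition}\label{p:general}
For any two complements $V$ and $V'$, the $W$-algebras of $\bP(\Ga,V)$ and
$\bP(\Ga,V')$ are isomorphic.
\end{proposition}

\begin{proof}
Take homogeneous bases of $V$ and $V'$ that are congruent modulo $\g^e$, and
exchange their vectors one at a time. This reduces us to the case
$$
V=K\oplus\C x,\qquad V'=K\oplus\C x',\qquad x,x'\in\g_j,\qquad x-x'\in\g^e,
$$
with $K$ graded. If $j\le-2$ then $x=x'$. If $j\ge-1$, Lemma~\ref{l:middle} and
Proposition~\ref{p:iso} apply. So assume $-2<j<-1$.

Put $\fk:=K_{<-1}$ and $\fq:=K_{\le-1}$, so that
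$\bP(\Ga,V)=(\m,\n)=(\fk\oplus\C x,\fq\oplus\C x)$. Since
$[\n,\n]\subseteq\g_{\le-2}\subseteq\fk$, the pairs $(\fk,\fq)$ and $(\fk,\n)$ are
isotropic. Let
$$
A:=H(\fk,\fq).
$$
This algebra contains the classes of $x$ and $x'$, because
$[\fq,\g_j]\subseteq\g_{<-2}\subseteq I(\fk)$. Write $A^v$ for the centralizer in
$A$ of an element $v$. Then $A^x=H(\fk,\n)$.

\smallskip\noindent
\emph{Step 1: $H(\m,\n)\simeq A^x/xA^x$.}
Adjoin $x$ to a homogeneous basis of $\fq$, and lift the dual basis of $V/\m$ to
homogeneous vectors. This gives $V=\m\oplus X\oplus\C y$, where $X$ is graded and
dual to $\fq$, $\omega(x,X)=0$, $\omega(x,y)=1$, and $y$ has weight $-j$. By
Theorem~\ref{t:gr},
$$
\gr A\simeq S_{\fk+X},\qquad \gr A^x\simeq S_{\fk+X+\C y},\qquad
\gr H(\m,\n)\simeq S_V=S_{\fk+X+\C y}/(x).
$$
As $x\in\m$ and $\chi(x)=0$, multiplication by $x$ and the projection
$Q(\fk)\to Q(\m)$ form a complex
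$$
A^x\xrightarrow{\ x\ }A^x\longrightarrow H(\m,\n)\longrightarrow0.
$$
Shift the filtration of the first term by the weight of $x$. The associated graded
complex is then exact, so the complex is exact.

\smallskip\noindent
\emph{Step 2: there is $u\in\F_{-j}A$ with $[x,u]=[x',u]=1$.}
Choose $u\in\F_{-j}A$ whose symbol maps to $y$ in $S_{\fk+X}$. Both commutators lie
in $\F_0A=\C$. The linear forms $\omega(x,.)$ and $\omega(x',.)$ are equal, and
they vanish on $\fk+X$. By \eqref{e:const}, both commutators equal
$\omega(x,y)=1$.

\smallskip\noindent
\emph{Step 3: conclusion.}
We have $x\in\F_{j+2}A$ and $u\in\F_{-j}A$, and both indices are less than $2$. So
the derivations $\ad x$ and $\ad u$ of $A$ lower the filtration degree, and are
locally nilpotent. They commute, because $[x,u]=1$. Apply Lemma~\ref{l:slice} with
$(R,D,s)=(A^x,-\ad u,x)$, and then with $(R,D,s)=(A^u,\ad x,u)$. Together with
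Step~1, this gives
$$
H\bigl(\bP(\Ga,V)\bigr)\ \simeq\ A^x/xA^x\ \simeq\ A^x\cap A^u\ \simeq\ A^u/uA^u.
$$
Step~1 holds for $V'$ and $x'$ by symmetry, with the same algebra $A$. By Step~2,
the same element $u$ serves for $x'$. Hence $H(\bP(\Ga,V'))\simeq A^u/uA^u$ as
well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Let $(\m,\n)$ be admissible for $\Ga$, and let $V\supseteq\n$ be a complement.
Propositions~\ref{p:standard}, \ref{p:iso} and \ref{p:general}, followed by
\eqref{e:He}, give
\[
H(\m,\n)\simeq H\bigl(\bP(\Ga,V)\bigr)\simeq H\bigl(\bP(\Ga,[f,\g])\bigr)\simeq H_e.
\qedhere
\]
\end{proof}

\begin{remark}
The idea of passing from $x$ to $x'$ through a common dual vector $y$ appears in
the proof of \cite[Theorem 7.1]{Sa}. There at most two degrees lie strictly between
$-2$ and $0$, so that $\fk\oplus\C y$ is a subalgebra. In general $y$ need not
normalize $\fk$. Its role is then played by $u$, which is $y$ together with the
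correction terms provided by Theorem~\ref{t:gr}.
\end{remark}

\end{document}
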